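\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\hat p}

\title{Rapidly rotating neutron stars: rigorous bounds on the error of the Hartle--Thorne mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the Hartle--Thorne approximation analytically with exact, uniformly rotating solutions of the Einstein equations. We consider secularly stable sequences of fixed baryon number, with an equation of state that may be tabulated and may contain phase transitions. Under an explicit condition on the sound speed, we prove that the mass is a strictly concave function of $J^2$ at all rotation rates up to mass shedding. The approximation therefore underestimates the mass at given angular velocity and overestimates it at given angular momentum. Both errors grow monotonically with $J$ and obey two-sided bounds in terms of the moment of inertia. Under a stronger condition we obtain closed-form bounds that improve on both Hartle--Thorne values and are equalities for Kerr black holes.
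\end{abstract}

\section{Introduction}

This paper shows that the exact mass of a rapidly rotating star is enclosed by two values supplied by the slow-rotation theory of Hartle (1967) and Hartle and Thorne (1968). Let $M_0$ and $I_0$ be the mass and moment of inertia of the static star with the same baryon number. The theory gives the angular momentum $J=I_0\Omega$ and the rotational energy $\Omega J/2$ (Hartle 1970). It thus makes one prediction for the mass when the angular velocity $\Omega$ is prescribed, and another when $J$ is prescribed. We prove that
\begin{equation}\label{main}
M_0+\tfrac12 I_0\Omega^2\;<\;M_0+\tfrac12\Omega J\;<\;M\;<\;M_0+\frac{J^2}{2I_0}
\end{equation}
along stable sequences that satisfy the sound-speed condition of Theorem 1 or 2. No expansion in spin or compactness is made.

Kacskovics, Barta and Vas\'uth (2022) found numerically, for a hybrid equation of state (EOS), that the approximation generally falls below the mass given by \texttt{LORENE}. They compared stars of equal central density, described the growth of the difference with frequency as exponential, and obtained $6.67\%$ for the heaviest Keplerian models. Other numerical comparisons were made by Berti et al.\ (2005) and Kwon et al.\ (2025). The series was carried to fourth order by Yagi et al.\ (2014) and to seventh order by Conde-Ocazionez et al.\ (2025, 2026), who estimate the truncation error from the first omitted term. In contrast, \eqref{main} controls the entire remainder of the second-order theory, for whole classes of EOS.

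The closest analytical results known to us are the bounds of Hartle (1970) and Pareja (2004) on the rotational energy \emph{within} the slow-rotation approximation. The growth of $I=J/\Omega$ with rotation, which is the key to \eqref{main}, is familiar from computed models (e.g.\ Worley et al.\ 2008), but we know of no earlier proof in general relativity. Our argument uses the minimum-mass principle of Hartle and Sharp (1967) and the conformal method of Lichnerowicz (1944) and York (1973). We set Newton's constant and the speed of light to one.

\section{Equation of state models}

The cold matter is described by its energy density $\epsilon(n)$ as a function of the baryon density $n$, with $\epsilon(0)=0$. We write
\[
h=\frac{d\epsilon}{dn},\qquad p=nh-\epsilon,\qquad w=\epsilon+p,\qquad \p=\frac pw,\qquad c^2=\frac{dp}{d\epsilon}=\frac{d\ln h}{d\ln n}.
\]
We assume that $h$ is positive and continuous for $n\ge0$ and piecewise $C^1$ for $n>0$, and that the sound speed obeys $0\le c\le1$. This admits interpolated tables and crossovers. It also admits first-order transitions and self-bound matter, for which $h$ is constant on an interval.

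For fluid moving with speed $v$ and Lorentz factor $\Gamma$, put
\begin{equation}\label{defs}
\beta=\Gamma^2v^2,\qquad k=\frac{v^2}{1-c^2v^2}\le\beta,\qquad \eta=1+2\p+2\beta .
\end{equation}
The densities of baryons, momentum and energy are
\[
D=n\Gamma,\qquad S=w\Gamma^2v,\qquad E=w(1+\beta-\p),
\]
and $E$ plus the trace of the stress equals $w\eta$. The pair $(D,S)$ determines the state, because the right side of $D^2=n^2+(n/h)^2S^2/D^2$ increases strictly with $n$.

\begin{lemma}
For variations $\delta D=Dd_1$ and $\delta S=Sd_2$, the differential and the Hessian of $E(D,S)$ are
\begin{equation}\label{hess}
\delta E=w(d_1+\beta d_2),\qquad
\delta^2E=w\left\{c^2d_1^2+k\,[d_2-(1+c^2)d_1]^2\right\}.
\end{equation}
The second formula holds wherever $n$ is not a break point of the EOS.
\end{lemma}

\begin{proof}
Let $v=\tanh\chi$. Differentiating $E=hD\Gamma-p$ and $S=hD\sinh\chi$, with $dp=n\,dh$, gives $dE=(h/\Gamma)\,dD+v\,dS$. This is the first formula. Next, $\delta n/n=d_1-v\,\delta\chi$ and $d_2=c^2\delta n/n+d_1+\delta\chi/v$, so that
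\[
v\,\delta\chi=k\,[d_2-(1+c^2)d_1].
\]
Insert these in $\delta^2E=\delta(h/\Gamma)\,\delta D+\delta v\,\delta S=w[(c^2\delta n/n-v\,\delta\chi)d_1+v\,\delta\chi\,d_2]$.
\end{proof}

In particular, as long as $v$ stays away from $1$, the first derivatives of $E$ with respect to $\ln D$ and $\ln S$ are Lipschitz, with a constant bounded by a multiple of $w$. This remains true across break points.

\section{Equations of the equilibrium stellar structure}

By a star we mean an asymptotically flat, stationary, axisymmetric and circular solution with uniform angular velocity $\Omega$ and slices $\mathbb R^3$. Its metric is
\[
ds^2=-N^2dt^2+\gamma_{ij}(dx^i-\omega\phi^idt)(dx^j-\omega\phi^jdt),
\]
where $\phi^i$ is the axial Killing vector, of length $\varpi$. The coefficients are locally in $W^{2,4}$ and have the usual falloff, with $N=1-M/r+O(r^{-2})$ and $\omega=O(r^{-3})$. The density is bounded and has compact support, and it takes break-point values only on a set of zero volume. The speed $v=\varpi(\Omega-\omega)/N$ is bounded away from $1$. For $\Omega>0$ it is positive off the axis (Hansen and Winicour 1975).

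The slices are maximal. With $a=K_{ij}K^{ij}/16\pi$, the Einstein equations include (Gourgoulhon 2010)
\begin{equation}\label{einstein}
R=16\pi(a+E),\qquad \nabla_jK^j{}_i=8\pi S_i,\qquad \Delta N=VN,\quad V=4\pi(4a+w\eta),
\end{equation}
where $R$, $\nabla$ and $\Delta$ belong to $\gamma$. The first integral of the fluid motion states that $\mu=hN/\Gamma$ is constant. Hence
\[
Nw\,dV=\mu\,dA,
\]
where $dV$ is the volume element and $dA=D\,dV$ is the element of the baryon number $A$.

We need two integral identities:
\begin{equation}\label{ids}
M=\int N(4a+w\eta)\,dV,\qquad \Omega J=\int N(2a+w\beta)\,dV .
\end{equation}
The first is the integral of the lapse equation. For the second, use $NK_{ij}=-\nabla_{(i}(\omega\phi_{j)})$ and the momentum constraint to get $\int2Na\,dV=\int\omega S_\phi\,dV$. Then add the integral of $Nw\beta=(\Omega-\omega)S_\phi$.

The maximum principle gives $N<1$, so the potential
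\[
U=-\ln N
\]
is positive. It satisfies $\nabla\cdot(N\nabla U)=-VN$. The usual ground-state substitution then yields a Hardy inequality.

\begin{lemma}
If $g=O(r^{-3/4})$ and $\nabla g\in L^2$, then
\begin{equation}\label{hardy}
\frac1{4\pi}\int N|\nabla g|^2dV\ge\mu\int\frac{\eta}{U}\,g^2\,dA .
\end{equation}
\end{lemma}

\begin{proof}
For $g$ of compact support, integration by parts gives
\[
\int N\Big(|\nabla g|^2-\frac VU g^2\Big)dV=\int NU^2|\nabla(g/U)|^2dV\ge0,
\]
and $V\ge4\pi w\eta$. The general case follows by cutting $g$ off at large radius.
\end{proof}

A \emph{sequence} is a family of stars with the same $A$, labelled by $J\ge0$ in an interval, along which $M(J)$ and $\Omega(J)$ are continuous. If it starts at $J=0$, its first member is the static star and $I=J/\Omega\to I_0$.

We call a sequence \emph{stable} if nearby axisymmetric initial data with the same $A$ and $J$ never have a smaller mass, to second order. Precisely, every $C^1$ curve of axisymmetric solutions of the constraints that has baryon number $A$, and passes through an interior member at $s=0$, must obey
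\begin{equation}\label{stable}
M_s\ge M(J_s)-o(s^2).
\end{equation}
This is secular, or thermodynamic, stability against axisymmetric perturbations, the property tested by the turning-point method (Friedman et al.\ 1988; Green et al.\ 2014). We use \eqref{stable} only for the curves constructed below.

\section{Analytical results}

\subsection{Trial configurations}

We spin a given star up or down by rescaling its momentum and solving the constraints again. Two choices are left free. A bounded axisymmetric function $y$ with $\int y\,dA=0$ redistributes the baryons, and a constant $u_0$ changes the overall scale.

\begin{lemma}
For every such $y$ and $u_0$ there is a curve of initial data through the star with baryon number $A$, angular momentum $J_s=J\sqrt{1+2s}$ and mass
\begin{equation}\label{expansion}
M_s=M+s\,\Omega J+\tfrac12s^2Q+o(s^2).
\end{equation}
Let $u$ be the solution of
\begin{equation}\label{ueq}
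(-\Delta+V)u=2\pi(2a+w\beta+wy),\qquad u\to u_0\ \text{at infinity}.
\end{equation}
Then, for any number $j\ge1$,
\begin{align}
Q={}&2(j-1)u_0(Mu_0-\Omega J)-4(7-j)\int Na\,u(1-2u)\,dV\nonumber\\
&-\frac j\pi\int N|\nabla u|^2dV+\mu\int f_j\,dA,\label{Q}
\end{align}
where, with $\zeta=6c^2-2$,
\begin{align}
f_j={}&c^2(y-6u)^2+k\,[1-(1+c^2)y+\zeta u]^2-\beta\nonumber\\
&+2(j-1)uy+2(j-3)\beta u+(2-20\p+12\beta-2j\eta)u^2 .\label{fj}
\end{align}
\end{lemma}

\begin{proof}
\emph{Construction.} Put $\lambda=\sqrt{1+2s}$ and take
\[
\gamma_{ij}\to\psi^4\gamma_{ij},\quad K_{ij}\to\lambda\psi^{-2}K_{ij},\quad S_i\to\lambda\psi^{-6}S_i,\quad D\to(1+sy)\psi^{-6}D,
\]
with $\psi\to\psi_\infty=e^{su_0}$ at infinity. A dilatation of the distant coordinates restores their standard normalization. Since $K_{ij}$ is trace-free, the momentum constraint is preserved. The baryon number is unchanged, and $J_s=\lambda J$. The new energy density is
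\[
E_s=E\big((1+sy)\psi^{-6}D,\ \lambda\psi^{-8}S\big),
\]
and the Hamiltonian constraint becomes
\begin{equation}\label{lich}
\Delta\psi=2\pi\left[(a+E)\psi-\lambda^2a\psi^{-7}-E_s\psi^5\right].
\end{equation}

By Lemma 1 and the identity
\begin{equation}\label{trace}
6w+8w\beta-4E=2w\eta,
\end{equation}
the linearization of \eqref{lich} at $s=0$, $\psi=1$ is \eqref{ueq}. The potential $V$ is nonnegative, bounded and $O(r^{-6})$. Hence $-\Delta+V$ is an isomorphism between the weighted spaces $W^{2,4}_{-3/4}$ and $L^4_{-11/4}$ (Bartnik 1986; Maxwell 2005).

The remark after Lemma 1 shows that \eqref{lich} is a $C^1$ equation for $\psi-\psi_\infty$ in these spaces. The implicit function theorem gives a $C^1$ curve of solutions, which are axisymmetric by uniqueness. Writing $\psi=e^{su_s}$, we have $u_s\to u$ uniformly and $\nabla u_s\to\nabla u$ in $L^2$ as $s\to0$.

\emph{An exact mass formula.} The ADM mass is
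\[
M_s=\psi_\infty^2M-\frac{\psi_\infty}{2\pi}\oint_\infty\partial_r\psi .
\]
Two integrations by parts, using $\oint_\infty\partial_rN=4\pi M$, give
\begin{align*}
-\frac1{2\pi}\int N\psi^j\Delta\psi\,dV={}&\psi_\infty^{j-1}M_s-\psi_\infty^{j+1}M+\frac j{2\pi}\int N\psi^{j-1}|\nabla\psi|^2dV\\
&+\frac2{j+1}\Big[M(\psi_\infty^{j+1}-1)-\int N(4a+w\eta)(\psi^{j+1}-1)\,dV\Big].
\end{align*}
Substituting \eqref{lich} on the left, we obtain
\begin{equation}\label{exact}
\psi_\infty^{j-1}M_s=\frac{(j-1)\psi_\infty^{j+1}+2}{j+1}\,M+\int N\Big(a\mathcal K+\mathcal G-\frac j{2\pi}\psi^{j-1}|\nabla\psi|^2\Big)dV,
\end{equation}
where
\begin{align*}
\mathcal K&=\lambda^2\psi^{j-7}-\psi^{j+1}+\frac{8}{j+1}(\psi^{j+1}-1),\\
\mathcal G&=E_s\psi^{j+5}-E\psi^{j+1}+\frac{2w\eta}{j+1}(\psi^{j+1}-1).
\end{align*}

\emph{Expansion.} Both $\mathcal K$ and $\mathcal G$ vanish at $s=0$. Let a prime denote $d/ds$ at $s=0$ along $\psi=e^{su}$. Then
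\[
\mathcal K'=2,\qquad \mathcal K''=-4(7-j)u(1-2u).
\]
The relative first derivatives of the two arguments of $E_s$ are $d_1=y-6u$ and $d_2=1-8u$. Their relative second derivatives are $36u^2-12uy$ and $64u^2-16u-1$. With \eqref{hess},
\[
E'=w(d_1+\beta d_2),\qquad E''=\delta^2E+w\left[36u^2-12uy+\beta(64u^2-16u-1)\right].
\]
Using \eqref{trace} and $E=w(1+\beta-\p)$, we find
\begin{align*}
\mathcal G'&=(4E+2w\eta)u+E'=w(y+\beta),\\
\mathcal G''&=[8(j+3)E+2(j+1)w\eta]u^2+2(j+5)uE'+E''=wf_j .
\end{align*}

The first derivatives do not contain $u$, so replacing $u$ by $u_s$ changes the expansions only by $o(s^2)$. The Taylor remainders are $o(s^2)$ almost everywhere and are bounded by a multiple of $s^2(a+w)$. Dominated convergence therefore applies. By \eqref{ids} and $\int y\,dA=0$, the first-order term of the integral in \eqref{exact} is $s\,\Omega J$. Dividing by $\psi_\infty^{j-1}$ gives \eqref{expansion} and \eqref{Q}.
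\end{proof}

The value of $Q$ does not depend on $j$, as one can check by multiplying \eqref{ueq} by $Nu$ and integrating. The choice of $j$ affects only the estimates that follow.

The next step passes from trial data to equilibria. It uses upper barriers, as in the study of isoperimetric profiles (Bavard and Pansu 1986), and needs no differentiability of the sequence.

\begin{lemma}
Let $q=1$ or $2$. Suppose that at every interior member of a stable sequence, $y$ and $u_0$ can be chosen so that
\begin{equation}\label{neg}
Q+(q-1)\frac{(\Omega J)^2}{M}<0 .
\end{equation}
Then $M^q$ is a strictly concave function of $J^2$, with derivative $qM^{q-1}/2I$. For $q=1$, moreover, $\Omega^2J\,dI/dJ\ge-Q$ wherever $dI/dJ$ exists.
\end{lemma}

\begin{proof}
Let $x=J^2$ and $F(x)=M^q$. By \eqref{stable} and \eqref{expansion},
\[
F(x+2sx)\le F(x)+qM^{q-1}\Big\{s\,\Omega J+\frac{s^2}2\Big[Q+(q-1)\frac{(\Omega J)^2}M\Big]\Big\}+o(s^2).
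\]
Thus $F(x+\xi)+F(x-\xi)<2F(x)$ for small $\xi\neq0$. The difference between $F$ and any of its chords has no interior minimum, so $F$ is strictly concave.

The same inequality shows that $qM^{q-1}\Omega J/2x=qM^{q-1}/2I$ is a supergradient of $F$. It is continuous, and so it is the derivative. For $q=1$ the second-order terms give $Q\ge4x^2F''=-\Omega^2J\,dI/dJ$.
\end{proof}

\subsection{Comparison}

\begin{theorem}
Suppose that throughout each rotating member of a stable sequence
\begin{equation}\label{crit}
c^2<\frac{X}{X+4},\qquad X=8\p+\frac{3\eta}{U}.
\end{equation}
Then $M$ is strictly concave in $J^2$, and $I$ increases strictly with $J$. For almost every $J$,
\begin{equation}\label{rate}
\Omega^2J\,\frac{dI}{dJ}\ge\mu\int\frac{\Lambda\beta^2}{1+\Lambda\beta}\,dA>0,\qquad
\Lambda=\frac{(1-c^2)X-4c^2}{1+X-9c^2}.
\end{equation}
\end{theorem}

\begin{proof}
Take $y=0$, $u_0=0$ and $j=3$. Since $\eta\ge2\beta$, the source in \eqref{ueq} lies between $0$ and $V/4$. The maximum principle gives $0\le u\le1/4$, so the term of \eqref{Q} that contains $a$ is nonpositive. Applying \eqref{hardy} to $u$, we obtain
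\[
Q\le\mu\int\left[k(1+\zeta u)^2-Lu^2-\beta\right]dA,\qquad L=4(1+X-9c^2).
\]
Direct expansion gives
\[
(1-c^2)L-\zeta^2=4[(1-c^2)X-4c^2],
\]
which is positive by \eqref{crit}. Hence $L>0$ and $\Lambda=1-c^2-\zeta^2/L>0$.

Where $v\neq0$ we have $1/k=1/\beta+1-c^2$, and therefore $1/k-\zeta^2/L=1/\beta+\Lambda>0$. Maximizing over the value of $u$ at each point gives
\[
k(1+\zeta u)^2-Lu^2-\beta\le\frac1{1/\beta+\Lambda}-\beta=-\frac{\Lambda\beta^2}{1+\Lambda\beta}.
\]
Thus $Q<0$, and Lemma 4 applies with $q=1$.
\end{proof}

We now turn to the errors of the two Hartle--Thorne predictions,
\[
\mathcal E_\Omega=M-M_0-\tfrac12I_0\Omega^2,\qquad \mathcal E_J=M_0+\frac{J^2}{2I_0}-M .
\]

\begin{corollary}
If the sequence of Theorem 1 starts at $J=0$, then \eqref{main} holds for all its rotating members. Both errors increase strictly with $J$, and
\begin{gather}
\frac12<\frac{\mathcal E_\Omega}{(I-I_0)\Omega^2}<\frac12\Big(1+\frac I{I_0}\Big),\label{law}\\
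0<\mathcal E_J<\frac{J^2}{2I_0}\Big(1-\frac{I_0}I\Big).\label{law2}
\end{gather}
\end{corollary}

\begin{proof}
For two members with $J_1<J_2$, strict concavity gives
\begin{equation}\label{chord}
\frac{J_2^2-J_1^2}{2I_2}<M_2-M_1<\frac{J_2^2-J_1^2}{2I_1},\qquad I_0\le I_1<I_2 .
\end{equation}
Taking $J_1=0$ gives \eqref{main}, \eqref{law} and \eqref{law2}. The upper bound in \eqref{chord} shows that $\mathcal E_J$ increases. For $\mathcal E_\Omega$, combine the lower bound with
\[
I_0(\Omega_2^2-\Omega_1^2)\le\frac{I_0(J_2^2-J_1^2)}{I_2^2}<\frac{J_2^2-J_1^2}{I_2}.\qedhere
\]
\end{proof}

Equation \eqref{law} ties the size of the discrepancy to $(I-I_0)\Omega^2$ at every rotation rate. If $J=I_0\Omega+I^{(2)}\Omega^3+o(\Omega^3)$ at slow rotation, then $dM=\Omega\,dJ$ gives $\mathcal E_\Omega=\frac34I^{(2)}\Omega^4+o(\Omega^4)$, so the onset is quartic in the frequency.

The angular velocity need not be monotonic in these statements. They therefore cover the stable back-bending caused by phase transitions (Zdunik et al.\ 2006). The bounds \eqref{chord} on $M_2-M_1$ also hold on supramassive sequences, which have no static member.

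Condition \eqref{crit} can be tested without knowing the interior solution. Let $H$ be the log-enthalpy, normalized to vanish at the surface, and let $z_p$ be the polar redshift. The first integral gives $U=H+\ln(1+z_p)-\ln\Gamma$. It therefore suffices that
\begin{equation}\label{easy}
\frac{c^2}{1-c^2}<2\p+\frac{3(1+2\p)}{4\,[H+\ln(1+z_p)]}
\end{equation}
for all $H$ up to its maximum in the star. This involves only the EOS table, that maximum and $z_p$. Table \ref{tab} lists some values of the limit in \eqref{crit}.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
$p/\epsilon$ & $U=0.25$ & $0.50$ & $0.75$ & $1.00$ & $1.25$\\ \hline
$0$ & 0.75 & 0.60 & 0.50 & 0.42 & 0.37\\
$0.10$ & 0.78 & 0.66 & 0.57 & 0.51 & 0.47\\
$0.25$ & 0.82 & 0.71 & 0.64 & 0.59 & 0.55\\
$0.50$ & 0.85 & 0.76 & 0.70 & 0.65 & 0.62
\end{tabular}
\caption{The upper limit $X/(X+4)$ on $c^2$ at $v=0$, rounded down. Fluid motion only raises it.}\label{tab}
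\end{table}

Three classes of models satisfy the condition.
\begin{itemize}
\item Any EOS with $c^2\le1/2$, whatever its phase transitions, in stars with $U<3/4$. The same holds for $c^2\le1/3$ and $U<3/2$.
\item The bag model, at any central density, provided $z_p\le3.4$. Here $c^2=1/3$ and $\p=(1-e^{-4H})/4$. Condition \eqref{easy} holds when $H+\ln(1+z_p)<\frac32e^{4H}$, and hence when $\ln(1+z_p)<3/2$.
\item The polytrope $p\propto n^2$ with $H\le1/2$, provided $z_p\le30$. Here $c^2=2\p=1-e^{-H}$. Condition \eqref{easy} reads $H+\ln(1+z_p)<3(1-c^4)/4c^4$, and the right side exceeds $4$.
\end{itemize}

\subsection{Stiff cores and a resummed mass formula}

A crossover EOS may have a peak in the sound speed that violates \eqref{crit}. Redistributing the baryons lets us replace the pointwise limit by an average. Changing the scale as well leads to concavity of $M^2$.

\begin{theorem}
Let $q=1$ or $2$, and put $U_1=U$ and $U_2=U+7/6$. Suppose that on each rotating member of a stable sequence there is an axisymmetric function $B$ with
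\[
\inf B>12,\qquad B\le12+48\p+\frac{28\eta}{U_q},
\]
such that
\begin{equation}\label{avg}
\inf\mathcal D>0,\qquad\int\frac{\mathcal P}{\mathcal D}\,dA>0,
\end{equation}
where
\[
\mathcal P=B-4-(B+60)c^2,\qquad \mathcal D=B+12+(3B-220)c^2 .
\]
Then $M^q$ is strictly concave in $J^2$. In either case $I$ increases strictly and the conclusions of Corollary 1 hold.
\end{theorem}

\begin{proof}
Take $j=7$, so that the term containing $a$ drops out of \eqref{Q}. For $q=1$ take $u_0=0$. For $q=2$ take $u_0=\Omega J/6M$. In that case \eqref{ids} gives
\[
12u_0(Mu_0-\Omega J)+\frac{(\Omega J)^2}M=-24Mu_0^2\le-24\mu\int\eta u_0^2\,dA .
\]
Apply \eqref{hardy} to $u-u_0$. For $q=2$ use also the Cauchy--Schwarz inequality
\[
\frac{28}U(u-u_0)^2+24u_0^2\ge\frac{28u^2}{U+7/6}.
\]
In both cases the left side of \eqref{neg} is at most $\mu\int\Phi(y,1,u)\,dA$, where $\Phi$ is the quadratic form
\[
\Phi(y,z,u)=c^2(y-6u)^2+k\,[z-(1+c^2)y+\zeta u]^2-\beta(z-4u)^2+12uy-Bu^2 .
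\]

\emph{Maximizing over $u$.} The coefficient of $u^2$ is $-L$, where now
\[
L=B-36c^2+16\beta-k\zeta^2\ge B-36c^2 .
\]
This has a positive lower bound. For $c^2\le1/3$ that follows from $\inf B>12$. For $1/3\le c^2\le1$, the condition $\mathcal D>0$ gives
\[
B-36c^2>\frac{184c^2-108c^4-12}{1+3c^2}>9 .
\]
We can therefore write
\[
\max_u\Phi=\alpha_2y^2-2\alpha_1yz-\alpha_0z^2
\]
with bounded coefficients. The first of them is
\[
\alpha_2=c^2+k(1+c^2)^2+\frac{[6(1-c^2)-k(1+c^2)\zeta]^2}{L}.
\]
It too has a positive lower bound, because $L$ is bounded and the bracket is at least $4$ when $c^2\le1/3$.

\emph{Two determinants.} The matrix of $\Phi$ has determinant $L(\alpha_0\alpha_2+\alpha_1^2)$, and its $(z,u)$ minor is $L\alpha_0$. We evaluate both by the unimodular substitution $d=y-6u$, $\ell=z-4u$, which gives
\[
\Phi=c^2d^2+k\,[\ell-4u-(1+c^2)d]^2-\beta\ell^2+12ud+(72-B)u^2 .
\]
Let $c<1$ and $v\ne0$. The coefficient of $\ell^2$ is $k-\beta=-k\beta(1-c^2)$. Completing the square in $\ell$ leaves
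\[
\frac{(1+3c^2)d^2+2(10-2c^2)du+[16+(72-B)(1-c^2)]u^2}{1-c^2}.
\]
This form has determinant $-\mathcal D/(1-c^2)$. On $y=0$, that is $d=-6u$, it equals $-\mathcal Pu^2/(1-c^2)$. Multiplying by the coefficient of $\ell^2$, we obtain
\[
G:=\alpha_0\alpha_2+\alpha_1^2=\frac{k\beta\mathcal D}L,\qquad \alpha_0=\frac{k\beta\mathcal P}L .
\]
These formulas extend to $c=1$ by continuity. In particular $G>0$ almost everywhere, and
\[
\frac{\alpha_1^2}{\alpha_2G}=\frac1{\alpha_2}-\frac{\mathcal P}{\mathcal D}.
\]

\emph{Choosing $y$.} Put $Z=\int\alpha_2^{-1}dA$ and
\[
y=\frac{\alpha_1-\kappa}{\alpha_2},\qquad \kappa=\frac1Z\int\frac{\alpha_1}{\alpha_2}\,dA .
\]
This function is bounded, has zero mean and does not depend on $u$. By the Cauchy--Schwarz inequality,
\[
\kappa^2Z^2\le\int\frac G{\alpha_2}\,dA\ \Big(Z-\int\frac{\mathcal P}{\mathcal D}\,dA\Big).
\]
Hence
\[
\int\Phi(y,1,u)\,dA\le\kappa^2Z-\int\frac G{\alpha_2}\,dA\le-\frac1Z\int\frac G{\alpha_2}\,dA\int\frac{\mathcal P}{\mathcal D}\,dA<0 .
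\]
Lemma 4 now applies. Strict concavity of $M^2$ implies that of $M$, and the proof of Corollary 1 uses only the latter together with $dM/d(J^2)=1/2I$.
\end{proof}

For example, take $q=1$ and $B=220/3$. Then $\mathcal D$ is constant, and the hypotheses hold if
\[
U\le\frac{21(1+2\p)}{46-36\p}\quad\text{in the star},\qquad \frac1A\int c^2\,dA<\frac{13}{25}.
\]
The sound speed may then reach the speed of light locally. For $q=2$, the choice $B=28$ shows that $U\le7/12$ and $c^2\le1/4$ suffice.

\begin{corollary}
If Theorem 2 applies with $q=2$ to a sequence starting at $J=0$, then its rotating members satisfy $I_0\Omega^2<M_0$ and
\begin{equation}\label{kerr}
\frac{M_0}{\sqrt{1-I_0\Omega^2/M_0}}<M<\sqrt{M_0^2+\frac{M_0J^2}{I_0}} .
\end{equation}
\end{corollary}

\begin{proof}
The slope $M/I$ of $M^2$ as a function of $J^2$ decreases strictly from $M_0/I_0$. This gives the upper bound. It also gives
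\[
M^2-M_0^2>\frac{J^2M}I=MI\Omega^2>\frac{M^2I_0\Omega^2}{M_0},
\]
which is the lower bound.
\end{proof}

Each bound in \eqref{kerr} is strictly closer to the exact mass than the corresponding Hartle--Thorne value, and it requires only the same data $M_0$ and $I_0$. For Kerr black holes of fixed area, $I_0=4M_0^3$ and both bounds become equalities, the upper one being the mass formula of Christodoulou (1970).

\section{Conclusions}

We have determined the sign, the monotonicity and two-sided bounds for the error of the Hartle--Thorne mass along stable sequences of fixed baryon number. The results hold in full general relativity up to mass shedding, and they involve no derivative of the EOS beyond the sound speed. Inequality \eqref{chord} also gives a test that any two computed models on such a sequence must pass.

The existence and the secular stability of the sequence are hypotheses. The sound-speed conditions are sufficient, and we do not claim that they are necessary. They can fail for very compact stars in which most of the matter is very stiff, and we have not evaluated them on the EOS table of Kacskovics et al.\ (2022). Finally, our comparison holds the baryon number fixed. It does not settle the sign of the error at fixed central density, and it does not reproduce the figure of $6.67\%$, which compares stars of different baryon number.

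\end{document}
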